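\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\df}{\mathrm{def}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Critical Relaxed-Stable Matchings without Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a many-to-many matching market in which agents on both sides may have ties and lower quotas. Nasre, Nimbhorkar and Ranjan proved that one can find, in polynomial time, a relaxed-stable matching that minimizes the total shortfall from the lower quotas and has at least $\frac23$ as many edges as any relaxed-stable matching. We give a short proof of this theorem. Their proof, like Cs\'aji's edge-duplication proof for the one-to-one case, meets the lower quotas through a hierarchy of levels, one for each unit of lower quota. We replace the hierarchy by two maximum flows, whose edges serve as fallback options in one run of deferred acceptance. The analysis uses a single number per vertex and needs no cloned graph, matroids or decomposition into alternating paths. On a graph with $m$ edges, the algorithm runs in $O(m^{3/2})$ time.
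\end{abstract}

\section{Introduction}\label{sec:intro}

When students are assigned to courses, or workers to firms, an agent often needs some minimum number of partners and regards several candidates as equally good. Meeting the minimum requirements as well as possible may rule out every stable matching. Relaxed stability, due to Krishnaa, Limaye, Nasre and Nimbhorkar~\cite{KLNN}, tolerates those blocking pairs that a lower quota accounts for. Nasre, Nimbhorkar and Ranjan~\cite{NNR} carried this notion over to many-to-many markets with ties and two-sided lower quotas. The purpose of this paper is to give a simpler proof of their main theorem.

An instance is a bipartite graph $G=(\A\cup\B,E)$ with $m$ edges. Every vertex $v$ has a weak order on its neighbors, and $u\succ_v u'$ means that $v$ strictly prefers $u$ to $u'$. It also has integer quotas $0\le q^-(v)\le q^+(v)$, with $q^+(v)\ge1$. For $M\subseteq E$, let $M(v)$ be the set of partners of $v$ in $M$. We call $M$ a \emph{matching} if $|M(v)|\le q^+(v)$ for all $v$. A vertex is \emph{fully subscribed} if equality holds, and \emph{under-subscribed} otherwise. It is \emph{deficient} if $|M(v)|<q^-(v)$, and \emph{surplus} if $|M(v)|>q^-(v)$. Its \emph{deficiency} is $\max\{0,q^-(v)-|M(v)|\}$. The sums of the deficiencies over $\A$ and over $\B$ are written $\df_\A(M)$ and $\df_\B(M)$.

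\begin{definition}[Critical Matching]
A matching is critical if it minimizes $\df_\A+\df_\B$ over all matchings.
\end{definition}

\begin{definition}[Blocking Pair]
An edge of $E\setminus M$ blocks $M$ if each of its endpoints is under-subscribed or strictly prefers the other endpoint to one of its partners.
\end{definition}

\begin{definition}[Relaxed Stability~\cite{NNR}]\label{def:rsm}
A matching $M$ is relaxed-stable if each edge $(a,b)$ that blocks it satisfies C1 or C2:
\begin{enumerate}
\item[C1.] $a$ is fully subscribed, and no $b'\in M(a)$ with $b\succ_a b'$ is surplus.
\item[C2.] $b$ is fully subscribed, and no $a'\in M(b)$ with $a\succ_b a'$ is surplus.
\end{enumerate}
\end{definition}

\noindent\textbf{Our contribution:}
We prove the following result, which is Theorem~1 of~\cite{NNR}. The only outside fact that the proof needs is that an integral maximum flow can be found in polynomial time.

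\begin{theorem}\label{thm:main}
Given a many-to-many instance with ties and lower quotas on both sides, one can compute in polynomial time a critical relaxed-stable matching $M$ such that $|M|\ge\frac23|N|$ for every relaxed-stable matching $N$, critical or not.
\end{theorem}

The idea is to decide in advance, ignoring preferences, where a vertex will turn if it falls short. We first compute a matching $K_\A$ that minimizes $\df_\A$. For each $(a,b)\in K_\A$, the vertex $a$ may call on $b$ as a last resort, and $b$ gives this request top priority. Since $K_\A$ is a matching, $b$ has room for all such requests. So a vertex of $\A$ that ends up deficient has all its partners from $K_\A$. The other side is treated in the same way, and criticality follows.

The resulting algorithm consists of two maximum flows and $O(m)$ rejection steps. It takes $O(m^{3/2})$ time, compared with the bound of $O(m^2)$ proposals in~\cite{NNR}.

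\medskip
\noindent\textbf{Comparison with earlier proofs:}
The simplest earlier approach that we know is edge duplication. Yokoi~\cite{Yokoi} used it for ties without lower quotas. Cs\'aji~\cite{Csaji} applied it to critical relaxed stability in the one-to-one setting, and Cs\'aji, Kir\'aly and Yokoi~\cite{CKY} extended that framework to matroid constraints. These papers also cover models that we do not treat. For Theorem~\ref{thm:main}, our proof saves work in three places. Let $s$ and $t$ be the sums of the lower quotas on the two sides.
\begin{enumerate}
\item \emph{Criticality.} The algorithm of~\cite{NNR} has $s+t+1$ levels, and the construction for critical vertices in~\cite{Csaji} has up to $s+t+4$ copies of an edge. Both proofs follow an alternating path through the levels until it has met too many critical vertices or positions. We use at most five copies, and criticality follows from counting the edges at one vertex.
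\item \emph{Capacities.} In~\cite{NNR}, capacities change during the execution, and the analysis passes to a cloned graph. The capacitated forms of edge duplication in~\cite{Yokoi,CKY} are developed through matroids. We give values to empty positions instead. Each vertex then keeps a fixed number of best items, and one cutoff per vertex describes the outcome.
\item \emph{Size.} The proofs in~\cite{NNR,Csaji} decompose the union of two matchings into alternating paths, and~\cite{Yokoi} uses an exchange lemma for base-orderable matroids. We exclude the same three-edge configuration as they do, and then finish with a weighted count of degrees in $G$ itself.
\end{enumerate}

\noindent\textbf{Related work:}
Without lower quotas, the factor $\frac23$ is due to McDermid~\cite{McDermid}, with faster algorithms by Z.~Kir\'aly~\cite{Kiraly} and Paluch~\cite{Paluch}. Our treatment of ties is Yokoi's three-copy construction~\cite{Yokoi}, written with numerical values.

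The closest precedent for our fallback edges is the algorithm of Krishnaa et al.~\cite{KLNN} for many-to-one instances with strict lists and lower quotas on one side. It starts from a matching that meets the lower quotas and lets proposing residents displace the initial ones. Encoding such a matching as extra copies of edges lets us protect both sides at once and combine this protection with Yokoi's construction. That one matching can be optimal for both sides is a form of the Mendelsohn--Dulmage theorem, whose connection with stable matchings was shown by Fleiner~\cite{Fleiner}.

Our rejection loop is deferred acceptance~\cite{GS} with several possible contracts per pair, as in Kelso and Crawford~\cite{KC}. Describing its outcome by cutoffs is also standard; see, for example,~\cite{AL}. We prove all that we need about it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quotas and scores}

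We discard isolated vertices and lower any quota that exceeds the degree of its vertex to that degree. This preserves the set of matchings and their surplus vertices, and shifts each deficiency by a constant. An endpoint of an edge outside a matching has fewer partners than neighbors, so whether it is under-subscribed does not change either. Criticality and relaxed stability are therefore unaffected, and the upper quotas on each side now sum to at most $m$.

Each vertex $v$ gives each neighbor $u$ an even \emph{score} $r_v(u)\in\{2,4,\dots,2m\}$, so that $r_v(u)>r_v(u')$ exactly when $u\succ_v u'$.

\subsection{Minimizing the deficiency of one side}

\begin{lemma}\label{lem:flow}
A matching $K_\A$ minimizing $\df_\A$, and a matching $K_\B$ minimizing $\df_\B$, can each be found by one maximum flow computation.
\end{lemma}

\begin{proof}
Let $K_\A$ be a largest edge set with at most $q^-(a)$ edges at each $a\in\A$ and at most $q^+(b)$ edges at each $b\in\B$. It is given by an integral maximum flow, with these capacities on the source and sink arcs and capacity one on $E$. It is a matching, and $\df_\A(K_\A)=s-|K_\A|$, where $s=\sum_{a\in\A}q^-(a)$. From any matching $N$ we obtain a competing set of size $s-\df_\A(N)$ by keeping $\min\{|N(a)|,q^-(a)\}$ edges at each $a$. Hence $\df_\A(K_\A)\le\df_\A(N)$. Exchanging the sides gives $K_\B$.
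\end{proof}

\section{Critical relaxed-stable matchings in the many-to-many setting}\label{sec:main}

\subsection{Algorithm}

\subsubsection{Contracts and blanks}

Fix $K_\A$ and $K_\B$ as in Lemma~\ref{lem:flow}. A \emph{contract} for an edge $(a,b)$ is a pair $(x,y)$, where $x$ is its value to $a$ and $y$ is its value to $b$. Every edge $(a,b)$ receives the following list of three to five contracts:
\begin{equation}\label{eq:list}
\underbrace{(\infty,\,-1)}_{\text{only if }(a,b)\in K_\B},\quad
\bigl(r_a(b)+1,\,1\bigr),\quad
\bigl(r_a(b),\,r_b(a)\bigr),\quad
\bigl(1,\,r_b(a)+1\bigr),\quad
\underbrace{(-1,\,\infty)}_{\text{only if }(a,b)\in K_\A}.
\end{equation}
The value to $a$ decreases along the list. The three inner contracts are Yokoi's copies, and the two outer ones are the fallback options.

Every vertex $v$ also owns $q^+(v)$ \emph{blanks}, which stand for empty positions. Of these, $q^-(v)$ have value $-2$ and the rest have value $0$. Thus a fallback option, of value $-1$, is worth taking only to fill a position required by the lower quota. The \emph{items} of $v$ are its blanks and the contracts of its edges. Each $a\in\A$ orders its items by value, breaking ties once and for all.

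\subsubsection{Deferred acceptance}

The algorithm deletes items one at a time. At each moment, the remaining items determine what every vertex holds.
\begin{itemize}
\item The \emph{candidates} of $a\in\A$ are its blanks and the first remaining contract, if any, of each of its edges. The vertex $a$ \emph{holds} its $q^+(a)$ best candidates.
\item A vertex $b\in\B$ \emph{holds} its remaining blanks and those contracts of its edges that are held by their endpoint in $\A$.
\end{itemize}

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Algorithm 1}
\begin{enumerate}
\item Compute $K_\A$ and $K_\B$, and create the contracts and blanks.
\item While some $b\in\B$ holds more than $q^+(b)$ items, delete one of them of least value to $b$.
\item Return the set $M$ of edges that have a held contract.
\end{enumerate}
\end{minipage}}
\end{center}

\subsubsection{Termination and running time}

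\begin{observation}\label{obs:held}
A held item stays held until it is deleted.
\end{observation}

\begin{proof}
Deleting a blank of a vertex in $\B$ affects no other item. Deleting a contract of $(a,b)$ removes one of the $q^+(a)$ best candidates of $a$ and creates at most one new candidate. The other $q^+(a)-1$ therefore remain among the best $q^+(a)$.
\end{proof}

There are at most $5m$ contracts and at most $m$ blanks on the side $\B$, so Step~2 ends after at most $6m$ deletions. The algorithm is therefore polynomial. More precisely, each deletion makes at most one new item held, so Step~2 takes $O(m\log m)$ time with priority queues. Each flow network of Lemma~\ref{lem:flow} can be written with $O(m)$ arcs of unit capacity, and a maximum flow in such a network can be found in $O(m^{3/2})$ time~\cite{ET}.

\subsection{Correctness}

\subsubsection{Cutoffs}

A vertex $b\in\B$ starts with at least $q^+(b)$ items, and by Observation~\ref{obs:held} it loses one only when it holds more than $q^+(b)$. Blanks of vertices in $\A$ are never deleted. So at termination every vertex $v$ holds exactly $q^+(v)$ items, of which $|M(v)|$ are contracts. In particular, $M$ is a matching. Define the \emph{cutoff} $c(v)$ as the least value to $v$ of an item that it holds at termination.

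\begin{lemma}\label{lem:cut}
The cutoffs have the following properties.
\begin{enumerate}
\item[(i)] Every edge $(a,b)\in M$ has a contract $(x,y)$ with $x\ge c(a)$ and $y\ge c(b)$.
\item[(ii)] For every edge $(a,b)\notin M$, each contract $(x,y)$ in~\eqref{eq:list} has $x\le c(a)$ or $y\le c(b)$.
\item[(iii)] If $v$ is under-subscribed in $M$, then $c(v)\le0$. If it is deficient, then $c(v)=-2$. If it is surplus, then $c(v)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the held contract.

At termination, a candidate that $a\in\A$ does not hold is worth at most $c(a)$ to $a$. An item deleted by $b\in\B$ is worth at most $c(b)$ to $b$. Indeed, when deleted it was worth no more than the $q^+(b)$-th best item held by $b$. By Observation~\ref{obs:held} and the deletion rule, the value of the $q^+(b)$-th best item never decreases, and it ends at $c(b)$.

For (ii), if $(x,y)$ was deleted, then $y\le c(b)$. Otherwise, the first remaining contract of $(a,b)$ is a candidate that $a$ does not hold, and it is worth at least $x$ to $a$. Hence $x\le c(a)$.

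For (iii), note that $v$ holds $q^+(v)-|M(v)|$ blanks and was given $q^+(v)-q^-(v)$ blanks of value $0$. So an under-subscribed vertex holds a blank, and a deficient vertex holds a blank of value $-2$. A surplus vertex fails to hold some blank of value $0$. That blank is an unheld candidate or a deleted item, so $0\le c(v)$.
\end{proof}

From here on we use only Lemma~\ref{lem:cut} and the sets of contracts in~\eqref{eq:list}. Both are symmetric in $\A$ and $\B$.

\subsubsection{Criticality and relaxed stability}

\begin{lemma}\label{lem:critical}
The matching $M$ is critical.
\end{lemma}

\begin{proof}
We show that $K_\A(a)\subseteq M(a)$ whenever $a\in\A$ is deficient in $M$. Suppose instead that $(a,b)\in K_\A\setminus M$. By (iii), $c(a)=-2$, so (ii) applied to the contract $(-1,\infty)$ gives $c(b)=\infty$. Then $b$ is fully subscribed by (iii). By (i), each of its $q^+(b)$ edges in $M$ has a contract worth $\infty$ to $b$, and so belongs to $K_\A$. Together with $(a,b)$, this gives $K_\A$ more than $q^+(b)$ edges at $b$, a contradiction.

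Thus no vertex of $\A$ has larger deficiency in $M$ than in $K_\A$, and $M$ minimizes $\df_\A$. By symmetry it minimizes $\df_\B$, and hence also the sum.
\end{proof}

\begin{lemma}\label{lem:rsm}
The matching $M$ is relaxed-stable.
\end{lemma}

\begin{proof}
Let $(a,b)\in E\setminus M$, and apply (ii) to the contract $(r_a(b),r_b(a))$. By symmetry we may assume that $c(a)\ge r_a(b)>0$. Then $a$ is fully subscribed by (iii). Consider $b'\in M(a)$ with $b\succ_a b'$. Scores are even, so $r_a(b')+1<r_a(b)\le c(a)$. The contract of $(a,b')$ provided by (i) can therefore only be $(\infty,-1)$. Hence $c(b')\le-1$, and $b'$ is not surplus by (iii). So C1 holds.
\end{proof}

\begin{remark}
Although Theorem~\ref{thm:main} does not require it, the output in~\cite{NNR} also satisfies a stronger condition due to Cs\'aji~\cite{Csaji}. It says that no critical matching arises from $M$ by adding an edge $(a,b)\notin M$ while each endpoint drops a strictly worse partner or, if under-subscribed, possibly nobody. We can ensure this by adjusting $K_\A$ and $K_\B$ before creating the contracts. While there are edges $(a,b')\in K_\B$ and $(a,b)\notin K_\B$ with $b\succ_a b'$ and $b$ deficient in $K_\B$, replace the former by the latter. This keeps $\df_\B(K_\B)$ minimum and increases $\sum_{(a,b)\in K_\B}r_a(b)$, so it stops after polynomially many steps. Treat $K_\A$ symmetrically.

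Suppose that $(a,b)$ now violates the condition. By the proof of Lemma~\ref{lem:rsm}, up to symmetry, $a$ is fully subscribed, and the partner $b'$ that it drops is not surplus and has $(a,b')\in K_\B$. The deficiency of $b'$ rises, and only $b$ can make up for this, so $b$ is deficient in $M$. The proof of Lemma~\ref{lem:critical} gives $K_\B(b)\subseteq M(b)$. Hence $(a,b)\notin K_\B$ and $b$ is deficient in $K_\B$, so another replacement was possible, a contradiction.
\end{remark}

\subsubsection{The size guarantee}

\begin{lemma}\label{lem:size}
Every relaxed-stable matching $N$ satisfies $2|N|\le3|M|$.
\end{lemma}

\begin{proof}
Let $D=\{v:|N(v)|>|M(v)|\}$, and let $S$ be the set of vertices joined to a vertex of $D$ by an edge of $N\setminus M$. Each $u\in D$ is under-subscribed in $M$, so $c(u)\le0$. An edge of $N\setminus M$ joining $v$ to $u\in D$ has a contract worth $r_v(u)+1$ to $v$ and $1$ to $u$. By (ii),
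\begin{equation}\label{eq:high}
c(v)\ge r_v(u)+1\ge3.
\end{equation}
In particular, $S$ and $D$ are disjoint.

\smallskip
\noindent\textbf{No edge of $M\setminus N$ has both endpoints in $S$.}
Suppose that $(a,b)$ is such an edge, and choose $(a,b'),(a',b)\in N\setminus M$ with $a',b'\in D$. By~\eqref{eq:high}, the contract of $(a,b)$ provided by (i) is worth at least $3$ to both endpoints, so it is $(r_a(b),r_b(a))$. Then~\eqref{eq:high} gives $b\succ_a b'$ and $a\succ_b a'$, so $(a,b)$ blocks $N$. Since $N$ is relaxed-stable, one of $a',b'$ is not surplus in $N$. That vertex lies in $D$, so it is deficient in $M$. Now replace $(a,b)$ in $M$ by $(a,b')$ and $(a',b)$. This gives one more partner to each of the under-subscribed vertices $a',b'$ and leaves all other degrees unchanged. The result is a matching of smaller total deficiency, contrary to Lemma~\ref{lem:critical}.

\smallskip
\noindent\textbf{Counting.}
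Give weight $w(v)=0$ to the vertices of $D$, weight $2$ to those of $S$, and weight $1$ to all others. Let the weight of an edge be the sum of the weights of its endpoints. Every edge of $N\setminus M$ weighs at least $2$, because if one endpoint is in $D$, the other is in $S$. Every edge of $M\setminus N$ weighs at most $3$, as just shown. Since $w$ vanishes on $D$,
\[
w(N)=\sum_v w(v)\,|N(v)|\le\sum_v w(v)\,|M(v)|=w(M).
\]
Cancelling the common edges, we obtain
\[
2|N\setminus M|\le w(N\setminus M)\le w(M\setminus N)\le3|M\setminus N|.
\]
Adding $2|M\cap N|\le3|M\cap N|$ completes the proof.
\end{proof}

Algorithm~1 runs in polynomial time, so Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:critical}, \ref{lem:rsm} and~\ref{lem:size}.

\section{Conclusion}

For relaxed stability, a proposal algorithm does not have to discover how the lower quotas can be met. Two maximum flows settle this beforehand, and at most two extra contracts per edge make deferred acceptance respect their answer. Criticality, relaxed stability and the factor $\frac23$ then all follow from the cutoffs. We have not examined whether the same device can replace the levels in the more general models of~\cite{Csaji,CKY}, which allow critical edges and matroid constraints.

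\begin{thebibliography}{99}

\bibitem{AL}
E.~M. Azevedo and J.~D. Leshno.
A supply and demand framework for two-sided matching markets.
\emph{Journal of Political Economy}, 124(5):1235--1268, 2016.

\bibitem{Csaji}
G.~Cs\'aji.
A simple 1.5-approximation algorithm for a wide range of maximum size stable matching problems.
In \emph{AAMAS 2024}, pages 409--415. See also arXiv:2304.02558.

\bibitem{CKY}
G.~Cs\'aji, T.~Kir\'aly and Y.~Yokoi.
A simple 1.5-approximation algorithm for a wide range of maximum-size stable matching problems.
\emph{Mathematics of Operations Research}, 2025. doi:10.1287/moor.2024.0725.

\bibitem{ET}
S.~Even and R.~E. Tarjan.
Network flow and testing graph connectivity.
\emph{SIAM Journal on Computing}, 4(4):507--518, 1975.

\bibitem{Fleiner}
T.~Fleiner.
A fixed-point approach to stable matchings and some applications.
\emph{Mathematics of Operations Research}, 28(1):103--126, 2003.

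\bibitem{GS}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem{KC}
A.~S. Kelso and V.~P. Crawford.
Job matching, coalition formation, and gross substitutes.
\emph{Econometrica}, 50(6):1483--1504, 1982.

\bibitem{Kiraly}
Z.~Kir\'aly.
Linear time local approximation algorithm for maximum stable marriage.
\emph{Algorithms}, 6(3):471--484, 2013.

\bibitem{KLNN}
P.~Krishnaa, G.~Limaye, M.~Nasre and P.~Nimbhorkar.
Envy-freeness and relaxed stability: hardness and approximation algorithms.
\emph{Journal of Combinatorial Optimization}, 45, article 41, 2023. See also arXiv:1910.07159.

\bibitem{McDermid}
E.~McDermid.
A 3/2-approximation algorithm for general stable marriage.
In \emph{ICALP 2009}, pages 689--700.

\bibitem{NNR}
M.~Nasre, P.~Nimbhorkar and K.~Ranjan.
Critical relaxed-stable matchings with ties in the many-to-many setting.
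arXiv:2303.12325. Preliminary version in \emph{WG 2023}, pages 447--461.

\bibitem{Paluch}
K.~Paluch.
Faster and simpler approximation of stable matchings.
\emph{Algorithms}, 7(2):189--202, 2014.

\bibitem{Yokoi}
Y.~Yokoi.
An approximation algorithm for maximum stable matching with ties and constraints.
In \emph{ISAAC 2021}, article 71. See also arXiv:2107.03076.

\end{thebibliography}

\end{document}
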